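\documentclass[10pt]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\numberwithin{equation}{section}

\title[Residues on partially integrable CR manifolds]{Residues, $Q$-curvature, and the obstruction tensor\\ of partially integrable CR manifolds}
\author{Claude}
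\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Matsumoto on the GJMS operators, the $Q$-curvature, and the obstruction tensor of partially integrable CR manifolds. The basic tool is a residue that annihilates divergences. The total $Q$-curvature is a multiple of the residue of the Einstein--Hilbert action, so its variation can be read off from the Einstein tensor, with no logarithmic correction of the metric and no boundary terms. For integrable structures, the residue also shows that the linearized obstruction operator is self-adjoint and complex-linear. Its factorization through the linearized Nijenhuis operator then follows from the Ricci identities on the boundary.
\end{abstract}

\maketitle

\section*{Introduction}

In even-dimensional conformal geometry, the GJMS operators, Branson's $Q$-curvature, and the Fefferman--Graham obstruction tensor all come from the asymptotics of one approximately Einstein metric. Graham and Hirachi~\cite{GH} showed that the obstruction tensor is the gradient of the total $Q$-curvature. For integrable CR structures, the operators and the $Q$-curvature were studied by Fefferman and Hirachi~\cite{FH}, Gover and Graham~\cite{GG}, and Hislop, Perry, and Tang~\cite{HPT}. Matsumoto extended the whole picture to partially integrable CR structures in~\cite{M16}, building on his construction of approximately Einstein metrics in~\cite{M14}. The purpose of this article is to give simpler proofs of the three theorems stated in the introduction of~\cite{M16}.

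Let $(M,T^{1,0}M)$ be a nondegenerate partially integrable CR manifold of dimension $2n+1$, with Levi form of any signature and with a positive contact form $\theta$. It is the boundary at infinity of an asymptotically complex hyperbolic (ACH) metric $g$ for which $E=\Ric+\frac{n+2}{2}g$ satisfies
\begin{equation}\label{eq:einstein}
E=O(\rho^{2n+2}),\qquad \tr E=O(\rho^{2n+3}).
\end{equation}
Here $\rho$ is the boundary defining function determined by $g$ and $\theta$; the terminology is recalled in Section~\ref{sec:prelim}. The \emph{CR obstruction tensor} is $\cO_{\alpha\beta}=(\rho^{-2n-2}E_{\alpha\beta})|_M$. With $\Delta=-\dv\grad$, the \emph{CR GJMS operators} $P_{2k}$ are defined by the formal solutions of
\begin{equation}\label{eq:defP}
\Delta u=\tfrac{(n+1)^2-k^2}{4}u,\qquad
u=\rho^{n+1-k}F+\rho^{n+1+k}\log\rho\cdot G,\qquad
G|_M=\tfrac{2(-1)^{k+1}}{k!(k-1)!}P_{2k}(F|_M),
\end{equation}
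and the \emph{CR $Q$-curvature} by the formal solution of
\begin{equation}\label{eq:defQ}
\Delta U=\tfrac{n+1}{2},\qquad
U=\log\rho+\rho F+\rho^{2n+2}\log\rho\cdot G,\qquad
G|_M=\tfrac{(-1)^n}{n!(n+1)!}Q_\theta.
\end{equation}
In both cases $F$ and $G$ are smooth up to the boundary.

\begin{thm}\label{thm:GJMS}
The function $Q_\theta$ and the operators $P_{2k}$, $1\le k\le n+1$, depend only on $T^{1,0}M$ and $\theta$, and not on the choice of $g$ satisfying \eqref{eq:einstein}. Each of these operators is formally self-adjoint for $\theta\wedge(d\theta)^n$, and
\[
P_{2k}\equiv\prod_{j=0}^{k-1}\bigl(\Delta_b+i(k-1-2j)T\bigr)
\]
modulo operators of Heisenberg order $\le 2k-1$. Furthermore $P_{2n+2}1=0$, and for $\hat\theta=e^\Upsilon\theta$ one has
$Q_{\hat\theta}=e^{-(n+1)\Upsilon}(Q_\theta+P_{2n+2}\Upsilon)$.
\end{thm}

It follows that $\overline Q=\int_MQ_\theta\,\theta\wedge(d\theta)^n$ is independent of $\theta$ when $M$ is compact. The second theorem identifies its gradient.

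\begin{thm}\label{thm:variation}
Suppose that $M$ is compact and $2n+1\ge5$. If $T^{1,0}_t$ is a smooth family of partially integrable CR structures on the same contact distribution, tangent at $t=0$ to $\psi_{\alpha\beta}\in\cE_{(\alpha\beta)}(1,1)$, then
\[
\frac{d}{dt}\Big|_{t=0}\overline Q{}^{\,t}
=\frac{4(-1)^n\,n!\,(n+1)!}{n+2}\int_M\re(\cO^{\alpha\beta}\psi_{\alpha\beta})\,\theta\wedge(d\theta)^n.
\]
\end{thm}

The third concerns the linearization $\cO^\bullet\colon\cE_{(\alpha\beta)}(1,1)\to\cE_{(\alpha\beta)}(-n,-n)$ of the obstruction tensor at an integrable structure, which a priori is only real-linear. It relates $\cO^\bullet$ to the first two operators of the CR deformation complex~\cite{AGL},
\[
(Df)_{\alpha\beta}=\nabla_\alpha\nabla_\beta f+iA_{\alpha\beta}f,\qquad
(N^\bullet\psi)_{\alpha\beta\gamma}=\nabla_\alpha\psi_{\beta\gamma}-\nabla_\beta\psi_{\alpha\gamma},
\]
where $\nabla$ and $A$ are the Tanaka--Webster connection and torsion.

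\begin{thm}\label{thm:linearized}
Suppose that $T^{1,0}M$ is integrable and $2n+1\ge5$.

(1) The operator $\cO^\bullet$ is complex-linear and formally self-adjoint.

(2) One has $\cO^\bullet D=0$ and $D^*\cO^\bullet=0$.

(3) There is a differential operator $B_\theta$, given by a universal formula in the Tanaka--Webster connection, such that $\cO^\bullet=B_\theta N^\bullet$. Hence $\cO^\bullet$ annihilates $\ker N^\bullet$.
\end{thm}

Our proofs use the coefficient of $\log(1/\varepsilon)$ in an integral over $\{\rho>\varepsilon\}$, which we call the residue. As long as all tensors are free of logarithms, one can integrate by parts under the residue as on a closed manifold. This leads to the following simplifications.

The proof of Theorem~\ref{thm:variation} in~\cite{M16} follows~\cite{GH}: a logarithmic term is added to the metric, and is then traced through the expansion of a boundary integral. We keep the smooth metric. Then $\overline Q$ is a multiple of the residue of the Einstein--Hilbert action, and the theorem is the usual first variation formula for that action.

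The proof of Theorem~\ref{thm:linearized} in~\cite{M16} rests on the boundary values of the Christoffel symbols and of the curvature. From these it computes the indicial operators of the Hodge Laplacian on 1-forms, of the divergence and the Lichnerowicz Laplacian on symmetric 2-tensors, and of a Dolbeault Laplacian on 3-tensors. We need only the first of these, which we get from $d$ and $\delta$. Part~(1) comes from the symmetry of a residue pairing. Part~(3) needs no further analysis of the metric, since every universal complex-linear operator that annihilates the image of $D$ is divisible by $N^\bullet$.

For Theorem~\ref{thm:GJMS} we follow the outline of~\cite{M16}, but obtain the Laplacian from its divergence form and the product formula from a single conjugation. The product formula itself is due to Graham~\cite{G83,G84}.

Several of the ideas have earlier sources. Fefferman and Graham~\cite{FG} used the logarithmic coefficient in Green's formula to prove self-adjointness and to relate $Q$ to the volume; see also Case and Yan~\cite{CY}. Albin~\cite{Albin} treated the conformal variational formula by Riesz renormalization. That the logarithmic divergence of the gravitational action generates the obstruction is familiar in holographic renormalization~\cite{dHSS}. The passage to the Bianchi gauge, the use of the parallel complex structure, and the reduction to hypersurfaces are taken from~\cite{M16}. The division argument is an instance of the standard method of deducing formal exactness from exactness of symbols.

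The results on ACH metrics that we quote are collected in Theorem~\ref{thm:known}. They predate~\cite{M16} and are the starting point there as well. The formula in~\cite{M16} for the Heisenberg principal part of $\cO^\bullet$ is neither used nor reproved here.

\section{Partially integrable CR manifolds and ACH metrics}\label{sec:prelim}

\subsection{Basic definitions}

Let $H=\re T^{1,0}M$. Partial integrability means that brackets of sections of $T^{1,0}M$ lie in $\mathbb CH$. We fix $\theta$ and use it to trivialize all density bundles. Let $T$ be the Reeb field, $\{Z_\alpha\}$ a local frame of $T^{1,0}M$, and $\{\theta,\theta^\alpha,\theta^{\bar\alpha}\}$ the coframe dual to $\{T,Z_\alpha,Z_{\bar\alpha}\}$. Then $d\theta=ih_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}$, and the Levi form $h$ is used to raise and lower indices. We orient $M$ by $\mu=\theta\wedge(d\theta)^n$ and write
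\[
(\psi,\chi)=\int_M\psi_{\alpha\beta}\chi^{\alpha\beta}\mu
\]
for the nondegenerate Hermitian pairing of symmetric tensors, one of which has compact support.

The sub-Laplacian is $\Delta_bf=-\dv_\mu(h^{-1}df)$. In the Heisenberg order, sections of $H$ count as $1$ and $T$ counts as $2$. The Tanaka--Webster torsion is given by $\Tor(T,Z_\alpha)=A_\alpha{}^{\bar\beta}Z_{\bar\beta}$. We call a tensor \emph{universal} if it is given by a fixed linear combination of contractions of $h$, $h^{-1}$, and covariant derivatives of the Nijenhuis tensor and of the Tanaka--Webster torsion and curvature. In a universal operator, each term also contains one covariant derivative, of order $\ge0$, of the argument or of its conjugate.

A family $T^{1,0}_t$ on the fixed distribution $H$ is \emph{tangent} to $\psi$ if it is spanned by $Z_\alpha+t\psi_\alpha{}^{\bar\beta}Z_{\bar\beta}+O(t^2)$. Every compactly supported symmetric $\psi$ arises from a family that is constant off its support. We denote derivatives at $t=0$ by a dot. Regard the Levi form $h^t$ as a symmetric form on $H$. It vanishes on $T^{1,0}_t\times T^{1,0}_t$ and equals $-i\,d\theta$ on $T^{1,0}_t\times T^{0,1}_t$, so
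\begin{equation}\label{eq:hdot}
\dot h_{\alpha\beta}=-2\psi_{\alpha\beta},\qquad \dot h_{\alpha\bar\beta}=0.
\end{equation}

\subsection{Approximately Einstein ACH metrics}

Let $X$ be a neighborhood of $M\times\{0\}$ in $M\times[0,\infty)_\rho$. Components of tensors on $X$ refer to the frame
\[
\bZ_\infty=\rho\partial_\rho,\qquad \bZ_0=\rho^2T,\qquad \bZ_\alpha=\rho Z_\alpha,\qquad \bZ_{\bar\alpha}=\rho Z_{\bar\alpha}
\]
and its dual $\{\bt^\infty,\bt^0,\bt^\alpha,\bt^{\bar\alpha}\}$. A tensor is \emph{smooth} if its components are smooth up to the boundary, and is $O(\rho^j)$ if it is $\rho^j$ times a smooth tensor. Modulo $O(\rho)$, and up to conjugation, the only nonzero brackets are
\begin{equation}\label{eq:brackets}
[\bZ_\infty,\bZ_0]=2\bZ_0,\qquad [\bZ_\infty,\bZ_\alpha]=\bZ_\alpha,\qquad
[\bZ_\alpha,\bZ_{\bar\beta}]\equiv-ih_{\alpha\bar\beta}\bZ_0.
\end{equation}
A \emph{normalized ACH metric} is a smooth metric of the form
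\[
g=4(\bt^\infty)^2+k_\rho,\qquad k_\rho=(\bt^0)^2+2h_{\alpha\bar\beta}\bt^\alpha\bt^{\bar\beta}+O(\rho),
\]
where $k_\rho$ is a family of metrics on $M$. General ACH metrics are obtained from these by the $\Theta$-diffeomorphisms of~\cite{EMM}, which preserve the class of smooth tensors.

The frame fields preserve $\rho^jC^\infty(X)$ and have smooth brackets. By Koszul's formula, the covariant derivative of an $O(\rho^j)$ tensor is therefore $O(\rho^j)$, and the curvature is smooth. Moreover, an $O(\rho^j)$ change of $g$, with $j\ge1$, changes the curvature by a linear term that is $O(\rho^j)$, plus $O(\rho^{2j})$.

Put $[\psi]=\psi_{\alpha\beta}\bt^\alpha\otimes\bt^\beta+\text{(conjugate)}$. By \eqref{eq:hdot}, any smooth family of normalized ACH metrics over a family of CR structures tangent to $\psi$ satisfies
\begin{equation}\label{eq:gdot}
\dot g=-2[\psi]+O(\rho).
\end{equation}

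\begin{thm}\label{thm:known}
(a) \textup{(\cite{GS})} Given an ACH metric and $\theta$, there is a unique germ of a $\Theta$-diffeomorphism, equal to the identity on $M$, that normalizes the metric. The defining functions obtained from $\theta$ and $\hat\theta=e^\Upsilon\theta$ satisfy $(\hat\rho/\rho)|_M=e^{\Upsilon/2}$.

(b) \textup{(\cite{M14,Mthesis})} There is a normalized ACH metric satisfying \eqref{eq:einstein} that is polynomial in $\rho$ with universal coefficients. In particular, it depends locally and smoothly on $T^{1,0}M$. Any normalized ACH metric over $T^{1,0}M$ with $E=O(\rho^{2n+2})$ agrees with it modulo $O(\rho^{2n+2})$.

(c) \textup{(\cite{M14})} The tensor $\cO_{\alpha\beta}$ is a universal, CR-invariant section of $\cE_{(\alpha\beta)}(-n,-n)$. It vanishes if $T^{1,0}M$ is integrable.

(d) \textup{(\cite{Fef,EMM,M14})} Over a germ of a Levi nondegenerate real hypersurface in $\mathbb C^{n+1}$, there is a normalized ACH metric that is K\"ahler and has $E=O(\rho^{2n+4})$. Its complex structure $J$ is smooth, and $J\bZ_\alpha=i\bZ_\alpha+O(\rho)$.
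\end{thm}

The metric in (d) is the normalization of the metric whose potential is a multiple of $\log(1/r)$, where $r$ is Fefferman's approximate solution of the Monge--Amp\`ere equation. Its construction is local and uses only the nondegeneracy of the Levi form. We call the metric in (b) the \emph{standard} one. By (a), we may assume from now on that all ACH metrics are normalized.

\section{The residue and the Einstein--Hilbert action}

\subsection{The residue}

Write the volume density as $dV_g=\frac{2}{n!}\rho^{-2n-3}v\,d\rho\,\mu$, so that $v=1+O(\rho)$. If $F\in C^\infty(X)$ is supported over a compact subset of $M$, we set
\[
\Res F=\int_M(\text{the coefficient of $\rho^{2n+2}$ in $vF$})\,\mu.
\]
This is $n!/2$ times the coefficient of $\log(1/\varepsilon)$ in $\int_{\varepsilon<\rho<\varepsilon_0}F\,dV_g$. Clearly
\begin{equation}\label{eq:leading}
\Res(\rho^{2n+2}F)=\int_MF|_M\,\mu.
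\end{equation}
If $V=a\rho\partial_\rho+W$ is a smooth vector field, with $W$ tangent to the level sets of $\rho$, then
\begin{equation}\label{eq:div}
v\dv V=(\rho\partial_\rho-2n-2)(va)+\dv_\mu(vW).
\end{equation}
The first term on the right has no $\rho^{2n+2}$-coefficient, and the second integrates to zero over $M$. Hence, for $V$ supported over a compact set,
\begin{equation}\label{eq:stokes}
\Res(\dv V)=0.
\end{equation}
Thus we may integrate by parts under $\Res$. Since the frame fields other than $\bZ_\infty$ contain a factor $\rho$, equation \eqref{eq:div} also gives
\begin{equation}\label{eq:divleading}
\dv V=(j-2n-2)a+O(\rho^{j+1})\qquad\text{if $V=O(\rho^j)$}.
\end{equation}

\subsection{First variation of the action}

Define
\[
\cS(g)=\Res\bigl(\Scal+n(n+2)\bigr).
\]
If $M$ is not compact, we only compare metrics that agree outside a fixed compact subset of $M$, and we integrate over that subset. Whenever $E=O(\rho^{2n+2})$, we write $\cO(g)_{\alpha\beta}=(\rho^{-2n-2}E_{\alpha\beta})|_M$.

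\begin{prop}\label{prop:action}
Let $g^t$ be a smooth family of ACH metrics over a family of CR structures tangent to $\psi$. If $g=g^0$ has $E=O(\rho^{2n+2})$, then $\dot\cS=4\re(\cO(g),\psi)$.
\end{prop}

\begin{proof}
We have $\dot\Scal=\dv V-\ip{\Ric}{\dot g}$, where $V$ is dual to $-\delta\dot g-d\tr\dot g$ and $\delta$ is minus the divergence \cite[Theorem~1.174]{Besse}. The derivative of $dV_g$ is $\frac12(\tr\dot g)\,dV_g$. Since $\Ric-\frac12(\Scal+n(n+2))g=E-\frac12(\tr E)g$, equation \eqref{eq:stokes} gives
\[
\dot\cS=-\Res\bigl\langle E-\tfrac12(\tr E)g,\ \dot g\bigr\rangle.
\]
The integrand is $O(\rho^{2n+2})$. By \eqref{eq:leading}, only the boundary value of $\dot g$ matters, and by \eqref{eq:gdot} this is the trace-free tensor $-2[\psi]$. So $\dot\cS=2\Res\ip{E}{[\psi]}=4\re(\cO(g),\psi)$.
\end{proof}

The next lemma controls the ambiguity left by Theorem~\ref{thm:known}\,(b). Its content is known from the computations in~\cite{M14,Mthesis}, but it also follows quickly from the above.

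\begin{lem}\label{lem:ambiguity}
Let $g$ be the standard metric, and let $g+\kappa$ be normalized with $\kappa=O(\rho^{2n+2})$. Then $E(g+\kappa)=O(\rho^{2n+2})$, $\cO(g+\kappa)=\cO(g)$, and
\[
\Scal(g+\kappa)=\Scal(g)+\tfrac{n+2}{2}\tr\kappa+O(\rho^{2n+3}).
\]
\end{lem}

\begin{proof}
The first claim holds because the curvature changes by $O(\rho^{2n+2})$. The last follows from the formula for $\dot\Scal$, since the divergence of an $O(\rho^{2n+2})$ field is $O(\rho^{2n+3})$ by \eqref{eq:divleading}.

The second claim is local, so we may cut $\kappa$ off. Let $g^t$ be the standard metrics of a family tangent to an arbitrary compactly supported $\psi$. The CR structure is constant along $s\mapsto g^t+s\kappa$, so Proposition~\ref{prop:action} gives $\cS(g^t+\kappa)=\cS(g^t)$. Differentiating in $t$ and using the proposition again, we get $\re(\cO(g+\kappa)-\cO(g),\psi)=0$.
\end{proof}

\section{GJMS operators and $Q$-curvature}

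\subsection{The Dirichlet problems}

Applying \eqref{eq:div} to $\grad u$ gives
\begin{equation}\label{eq:laplacian}
v\Delta u=-\tfrac14(\rho\partial_\rho-2n-2)(v\rho\partial_\rho u)-\dv_\mu(v\,k_\rho^{-1}du).
\end{equation}
Here $k_\rho^{-1}=\rho^2h^{-1}+\rho^4T\otimes T+O(\rho)$. Each derivative along $H$ comes with a factor $\rho$ and each $T$ with a factor $\rho^2$, while the remainders in $k_\rho^{-1}$ and $v$ carry one more factor $\rho$. The Taylor expansion of $\Delta$ is therefore
\begin{equation}\label{eq:taylor}
\Delta\sim\tfrac14\rho\partial_\rho(2n+2-\rho\partial_\rho)+\rho^2\Delta_b-\rho^4T^2+\sum_{j\ge1}\rho^j(L_j+a_j\rho\partial_\rho),
\end{equation}
where $a_j\in C^\infty(M)$, and $L_j$ is an operator on $M$ of Heisenberg order $<j$ with $L_j1=0$.

Put $\Delta_k=\Delta-\frac14((n+1)^2-k^2)$. To leading order, it multiplies $\rho^{n+1-k+j}f$ by $\frac14j(2k-j)$. Given $f\in C^\infty(M)$, we can thus find $u=\rho^{n+1-k}F$ with $F|_M=f$ and $\Delta_ku=O(\rho^{n+1+k})$. The function $F$ is unique modulo $O(\rho^{2k})$, and its ambiguity does not affect the leading coefficient of $\Delta_ku$. Since $\Delta_k(\rho^{n+1+k}\log\rho\cdot G)$ has leading term $-\frac k2\rho^{n+1+k}G$, this coefficient is cancelled by a unique $G|_M$. All later coefficients can be solved for, because $j(2k-j)\ne0$ for $j>2k$. Hence \eqref{eq:defP} is solvable, and it is equivalent to
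\begin{equation}\label{eq:P}
\Delta_ku=\frac{(-1)^{k+1}}{(k-1)!^2}\,\rho^{n+1+k}P_{2k}f+O(\rho^{n+2+k}).
\end{equation}
Next, $\Delta\log\rho=\frac{n+1}{2}+O(\rho)$ by \eqref{eq:taylor}. The same recursion, with $k=n+1$, shows that \eqref{eq:defQ} is solvable and is equivalent to the existence of $U=\log\rho+\rho F$, with $F$ smooth, such that
\begin{equation}\label{eq:Q}
\Delta U=\frac{n+1}{2}+\frac{(-1)^n}{2\,n!^2}\,\rho^{2n+2}Q_\theta+O(\rho^{2n+3}).
\end{equation}
Below, $u$ and $U$ always denote the truncated solutions in \eqref{eq:P} and \eqref{eq:Q}.

\subsection{Properties of $P_{2k}$ and $Q_\theta$}

\begin{proof}[Proof of Theorem~\ref{thm:GJMS}]
By Theorem~\ref{thm:known}\,(b) and Lemma~\ref{lem:ambiguity}, two metrics satisfying \eqref{eq:einstein} differ by an $O(\rho^{2n+2})$ tensor with $O(\rho^{2n+3})$ trace. So $v$ is determined modulo $\rho^{2n+3}$, and $k_\rho^{-1}$, viewed as an ordinary tensor on $M$, is determined modulo $\rho^{2n+4}$. By \eqref{eq:laplacian}, the expansion \eqref{eq:taylor} is determined through order $\rho^{2n+2}$. The recursions for $Q_\theta$ and for $P_{2k}$, $k\le n+1$, use nothing more.

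Let $u_1$, $u_2$ satisfy \eqref{eq:P} for compactly supported $f_1$, $f_2$. By \eqref{eq:stokes}, $\Res(u_2\Delta_ku_1)=\Res(u_1\Delta_ku_2)$. By \eqref{eq:leading}, this says that $\int f_2P_{2k}f_1\,\mu=\int f_1P_{2k}f_2\,\mu$. Taking $k=n+1$ and $u=1$ in \eqref{eq:P} gives $P_{2n+2}1=0$.

Let $\hat U$ satisfy \eqref{eq:Q} for $\hat\theta$. Then $\hat U-U$ is smooth with boundary value $\Upsilon/2$, and
\[
\Delta(\hat U-U)=\frac{(-1)^n}{2\,n!^2}\,\rho^{2n+2}\bigl(e^{(n+1)\Upsilon}Q_{\hat\theta}-Q_\theta\bigr)+O(\rho^{2n+3}).
\]
Comparison with \eqref{eq:P} for $k=n+1$ gives the transformation law.

It remains to find the principal part. By induction, the coefficient of $\rho^j$ in $F$, for $j<2k$, is an operator of Heisenberg order $\le j$ applied to $f$. The last sum in \eqref{eq:taylor} and the commutator $[\Delta_b,T]$ contribute only terms of lower order. We may therefore drop that sum and treat $x=\Delta_b$ and $y=iT$ as commuting indeterminates. With $z=\rho^2$ and $\vartheta=z\partial_z$, the operator $\rho^{-(n+1-k)}\Delta_k\rho^{n+1-k}$ becomes $\vartheta(k-\vartheta)+xz+y^2z^2$. Now
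\[
e^{-yz}\bigl(\vartheta(k-\vartheta)+xz+y^2z^2\bigr)e^{yz}
=\vartheta(k-\vartheta)+z\bigl(x+(k-1-2\vartheta)y\bigr).
\]
Multiplication by $e^{\pm yz}$ does not change the leading coefficient of a series. So we may work with the right-hand side, acting on $\sum b_jz^j$ with $b_0=1$. The recursion has only two terms:
\[
(j+1)(k-1-j)\,b_{j+1}=-\bigl(x+(k-1-2j)y\bigr)b_j,\qquad 0\le j\le k-2.
\]
The remaining coefficient of $z^k$ is
\[
\bigl(x+(1-k)y\bigr)b_{k-1}=\frac{(-1)^{k-1}}{(k-1)!^2}\prod_{j=0}^{k-1}\bigl(x+(k-1-2j)y\bigr),
\]
and \eqref{eq:P} finishes the proof.
\end{proof}

\subsection{First variational formula}

\begin{proof}[Proof of Theorem~\ref{thm:variation}]
The vector field $\grad U$ is smooth, so $\Res\Delta U=0$. By \eqref{eq:Q} this means $\overline Q=(-1)^{n+1}n!\,(n+1)!\Res1$. By \eqref{eq:einstein}, $\Scal+n(n+2)=-(n+2)+O(\rho^{2n+3})$, so $\cS(g)=-(n+2)\Res1$. Hence
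\[
\overline Q=\frac{(-1)^n\,n!\,(n+1)!}{n+2}\,\cS(g).
\]
Now apply Proposition~\ref{prop:action} to the standard metrics of $T^{1,0}_t$.
\end{proof}

\section{The linearized obstruction operator}

In this section $T^{1,0}M$ is integrable. The Tanaka--Webster connection is determined by parallelism and torsion conditions, and differentiating them expresses its variation universally in terms of $\psi$. Differentiating the universal formula for $\cO_{\alpha\beta}$ then shows that $\cO^\bullet$ is a universal operator.

\subsection{The Bianchi gauge}

Let $\cB\sigma=\delta\sigma+\frac12d\tr\sigma$ be the Bianchi operator of an ACH metric. Let $\Delta_{\mathrm H}$ and $\Delta_{\mathrm L}$ be the Hodge and Lichnerowicz Laplacians, and put $\Box=\Delta_{\mathrm L}+n+2$. We write $E'$ for the linearization of $g\mapsto E$, and $\delta^*$ for the symmetrized covariant derivative. The following identities hold for every metric \cite[Chapter~1]{Besse}:
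\begin{equation}\label{eq:standard}
E'\sigma=\tfrac12\Box\sigma-\delta^*\cB\sigma,\qquad
E'(\cL_\xi g)=\cL_\xi E,\qquad
\cB(\cL_\xi g)=(\Delta_{\mathrm H}-2\Ric)\xi^\flat.
\end{equation}
All symmetric tensors and vector fields to which we apply these operators are real and supported over compact subsets of $M$.

\begin{lem}\label{lem:gauge}
Suppose that $E=O(\rho)$ and $\sigma=[\psi]+O(\rho)$. Then there is a vector field $\xi=O(\rho)$ such that $\cB(\sigma+\cL_\xi g)=O(\rho^{2n+3})$.
\end{lem}

\begin{proof}
We first show that $\cB\sigma=O(\rho)$. Let $V=O(\rho^{2n+2})$ be a vector field. By \eqref{eq:brackets}, $[V,\bZ_\alpha]$ is a combination of $\bZ_\alpha$ and $\bZ_0$ modulo $O(\rho^{2n+3})$, so $(\cL_Vg)_{\alpha\beta}=O(\rho^{2n+3})$. Hence $\Res\bigl((\delta\sigma)(V)\bigr)=\frac12\Res\ip{\sigma}{\cL_Vg}=0$. As $V$ is arbitrary, $\delta\sigma=O(\rho)$. Also $d\tr\sigma=O(\rho)$, as for the differential of any smooth function.

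By \eqref{eq:standard}, we can now construct $\xi$ order by order, provided that $\Delta_{\mathrm H}+n+2$ acts invertibly on the leading coefficients of $O(\rho^j)$ 1-forms for $1\le j\le2n+2$. Put $j'=2n+2-j$ and
\[
\eta=\rho^j(a\bt^\infty+b\bt^0+c),\qquad \eta'=\rho^{j'}(a'\bt^\infty+b'\bt^0+c'),
\]
where $c$, $c'$ are combinations of $\bt^\alpha$, $\bt^{\bar\alpha}$, and all coefficients are functions on $M$. Modulo $O(\rho^{j+1})$, equation \eqref{eq:divleading} and direct differentiation give
\[
\delta\eta\equiv\tfrac14j'\rho^ja,\qquad
d\eta\equiv\rho^j\bigl((j-2)b\,\bt^\infty\wedge\bt^0+b\,\rho^{-2}d\theta+(j-1)\,\bt^\infty\wedge c\bigr).
\]
The formulas for $\eta'$ are the same with $j$ and $j'$ interchanged. On $M$ we have $|\bt^\infty|^2=\frac14$ and $|\rho^{-2}d\theta|^2=n$, in any signature. Since $(j-2)(j'-2)+4n=jj'$, we obtain
\begin{align*}
\Res\ip{\Delta_{\mathrm H}\eta}{\eta'}
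&=\Res\bigl(\ip{d\eta}{d\eta'}+\delta\eta\,\delta\eta'\bigr)\\
&=\frac14\int_M\Bigl(jj'\bigl(\tfrac14aa'+bb'\bigr)+(j-1)(j'-1)\ip{c}{c'}\Bigr)\mu.
\end{align*}
As $\eta'$ is arbitrary, $\Delta_{\mathrm H}+n+2$ multiplies $a$ and $b$ by $\frac14jj'+n+2$, and $c$ by $\frac14(j-1)(j'-1)+n+2$. Both numbers are positive, because $jj'\ge0$ and $(j-1)(j'-1)\ge-(2n+1)$.
\end{proof}

\subsection{Self-adjointness and complex-linearity}

\begin{proof}[Proof of Theorem~\ref{thm:linearized}\,(1)]
Both assertions are identities for the coefficients of a universal operator, so at a point $p$ they involve only a finite jet of the structure. The formal Frobenius theorem gives $n+1$ formal CR functions at $p$ with independent differentials. By Borel's lemma they are the Taylor series of a local embedding into $\mathbb C^{n+1}$, and the induced CR structure agrees with ours to infinite order at $p$. We may thus assume that $M$ is a germ of a hypersurface. Let $(g,J)$ be the K\"ahler metric of Theorem~\ref{thm:known}\,(d).

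Given a compactly supported $\psi$, take the standard metrics $g^t_{\mathrm{st}}$ of a family tangent to $\psi$, and set $g^t=g^t_{\mathrm{st}}+(g-g^0_{\mathrm{st}})$. Then $g^0=g$. By Theorem~\ref{thm:known}\,(b) and Lemma~\ref{lem:ambiguity}, $E(g^t)=O(\rho^{2n+2})$ and $\cO(g^t)$ is the obstruction tensor of $T^{1,0}_t$. Since $E(g)=O(\rho^{2n+4})$, the variation of the frame does not contribute, and
\[
\dot E=O(\rho^{2n+2}),\qquad(\rho^{-2n-2}\dot E_{\alpha\beta})|_M=(\cO^\bullet\psi)_{\alpha\beta}.
\]
Apply Lemma~\ref{lem:gauge} to $-\frac12\dot g$, and put $\sigma_\psi=-\frac12\dot g+\cL_\xi g$. By \eqref{eq:gdot} and \eqref{eq:standard},
\begin{equation}\label{eq:sigma}
\sigma_\psi=[\psi]+O(\rho),\qquad \Box\sigma_\psi=-\dot E+O(\rho^{2n+3}).
\end{equation}

On the space of symmetric tensors $\sigma$ with $\Box\sigma=O(\rho^{2n+2})$, consider the bilinear form
\[
q(\sigma,\tau)=\Res\ip{\Box\sigma}{\tau}.
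\]
It is symmetric by \eqref{eq:stokes}. By \eqref{eq:leading} it depends on $\tau$ only through $\tau|_M$, and hence, by symmetry, on $\sigma$ only through $\sigma|_M$. From \eqref{eq:sigma},
\begin{equation}\label{eq:pairing}
q(\sigma_\psi,\sigma_\chi)=-2\re(\cO^\bullet\psi,\chi).
\end{equation}

Define $\mathcal R\sigma=\sigma(e^{\pi J/4}\,\cdot\,,e^{\pi J/4}\,\cdot\,)$. The endomorphism $e^{\pi J/4}$ is smooth, parallel, and orthogonal, and it preserves the K\"ahler curvature tensor. So $\mathcal R$ is an isometry commuting with $\Box$, and it preserves $q$. On $M$, the endomorphism $e^{\pi J/4}$ multiplies $\bZ_\alpha$ by $e^{\pi i/4}$ and preserves the orthogonal plane spanned by $\bZ_\infty$ and $\bZ_0$. Thus $\mathcal R\sigma_\psi$ and $\sigma_{i\psi}$ have the same boundary value, and
\[
q(\sigma_{i\psi},\sigma_{i\chi})=q(\mathcal R\sigma_\psi,\mathcal R\sigma_\chi)=q(\sigma_\psi,\sigma_\chi).
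\]
By \eqref{eq:pairing}, this says that $\re(\cO^\bullet(i\psi),i\chi)=\re(i\cO^\bullet\psi,i\chi)$ for all $\chi$. Therefore $\cO^\bullet$ is complex-linear. The symmetry of $q$ gives $\re(\cO^\bullet\psi,\chi)=\re(\psi,\cO^\bullet\chi)$, and replacing $\psi$ by $i\psi$ gives equality of the imaginary parts.
\end{proof}

\subsection{Relation to the CR deformation complex}

From here on we work on $M$ alone, and $\nabla$ is the Tanaka--Webster connection.

\begin{proof}[Proof of Theorem~\ref{thm:linearized}\,(2)]
For real $f$, the vector field $X_f=fT+i(\nabla^\alpha f)Z_\alpha-i(\nabla^{\bar\alpha}f)Z_{\bar\alpha}$ preserves $H$, and
\[
[X_f,Z_\alpha]=\nabla_{X_f}Z_\alpha-\nabla_{Z_\alpha}X_f-\Tor(X_f,Z_\alpha)
\equiv i(Df)_\alpha{}^{\bar\beta}Z_{\bar\beta}\mod T^{1,0}M
\]
(compare~\cite{M22}). The pullbacks of $T^{1,0}M$ by its flow thus form a family tangent to $iDf$. They are all integrable, so their obstruction tensors and Nijenhuis tensors vanish. Since $N^\bullet$ is the linearization of the Nijenhuis tensor, we get $\cO^\bullet(iDf)=0$ and $N^\bullet(iDf)=0$. By complex-linearity,
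\begin{equation}\label{eq:complex}
\cO^\bullet D=0,\qquad N^\bullet D=0
\end{equation}
on all complex-valued functions. Taking the adjoint of the first identity and using (1) gives $D^*\cO^\bullet=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linearized}\,(3)]
By (1), $\cO^\bullet\psi=\frac12(\cO^\bullet\psi-i\cO^\bullet(i\psi))$. So we may discard the terms containing $\bar\psi$ from the universal formula for $\cO^\bullet$.

We now count order in the ordinary way, with $\nabla_0=\nabla_T$ of order one. By the Ricci identities, permuting the derivatives in an $m$-th covariant derivative of $\psi$ produces only universal terms of order $<m$. Modulo such terms, we can bring each derivative of $\psi$ to the form
\[
\nabla_0^r\,\nabla_{\bar\beta_1}\dotsm\nabla_{\bar\beta_s}\nabla_{\alpha_1}\dotsm\nabla_{\alpha_p}\psi_{\gamma\delta},
\]
and then permute the $\bar\beta$'s among themselves and the $\alpha$'s among themselves. Interchanging $\alpha_p$ with $\gamma$ changes this expression by a covariant derivative of $N^\bullet\psi$. These permutations, together with the interchange of $\gamma$ and $\delta$, generate all permutations of the $p+2$ unbarred indices. Induction on the order therefore gives
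\[
\cO^\bullet=B_\theta N^\bullet+C,\qquad
C\psi=\sum_{p,s,r}C_{psr}^{\bar\beta_1\dots\bar\beta_s\,\alpha_1\dots\alpha_p\gamma\delta}\;
\nabla_0^r\,\nabla_{\bar\beta_1}\dotsm\nabla_{\bar\beta_s}\nabla_{\alpha_1}\dotsm\nabla_{\alpha_p}\psi_{\gamma\delta}.
\]
Here $B_\theta$ is universal, the two free indices of the target are suppressed, and each $C_{psr}$ is symmetric in its $s$ barred and in its $p+2$ unbarred upper indices.

By \eqref{eq:complex}, $CD=0$. Suppose that some $C_{psr}$ is not identically zero, and let $m$ be the largest value of $p+s+r$ among those that are not. The symbol of order $m+2$ of $CD$ at a real covector $\zeta$ is, up to a nonzero constant,
\[
\sum_{p+s+r=m}C_{psr}^{\bar\beta_1\dots\bar\beta_s\,\alpha_1\dots\alpha_p\gamma\delta}\;
\zeta_0^r\,\zeta_{\bar\beta_1}\dotsm\zeta_{\bar\beta_s}\,\zeta_{\alpha_1}\dotsm\zeta_{\alpha_p}\zeta_\gamma\zeta_\delta.
\]
This polynomial in $(\zeta_0,\zeta_\alpha,\zeta_{\bar\alpha})$ vanishes identically. By their symmetry, all the $C_{psr}$ with $p+s+r=m$ then vanish, which is a contradiction. Hence $C=0$ and $\cO^\bullet=B_\theta N^\bullet$.
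\end{proof}

\end{document}
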